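# Long cycles in graphs with no $K_{3,t}$ minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *circumference* of a graph is the largest length of a cycle in it. Let $G$ be an $n$-vertex graph with no $K_{3,t}$ minor. We show that if $G$ is 4-connected then its circumference is at least $c_tn$ for some $c_t>0$, which proves a conjecture of Chen, Yu, and Zang. We also show that if $G$ is 3-connected then its circumference is at least $10^{-5t}n^{\log_32}$. This exponent is optimal, and replaces the exponent $\log_{1729}2$. As a consequence, the Erdős–Gallai theorem of Shi, Walsh, and Yu for planar graphs has an analogue in every minor-closed class that excludes some $K_{3,t}$.

## 1. Introduction

The *circumference* of a graph is the largest length of a cycle in it, and the Erdős–Gallai theorem bounds the number of edges in a graph of given circumference. Shi, Walsh, and Yu [18] proved a planar version: for large $n$, an $n$-vertex planar graph with no cycle of length $k$ has at most $3n-6-n/(4k^{\log_23})$ edges. The exponent comes from a theorem of Chen and Yu [4], that 3-connected planar graphs have circumference at least $n^{\log_32}$. Triangulations of Moon and Moser [12] show that this is the right order.

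Shi, Walsh, and Yu proposed finding analogues for other classes of graphs. For this one needs to know how far the Chen–Yu theorem extends. The graph $K_{3,n}$ has circumference six, so a minor-closed class can satisfy such a theorem only if it excludes some $K_{3,t}$.

Thomas conjectured that this condition forces polynomial circumference in 3-connected graphs. Chen, Sheppardson, Yu, and Zang [3] proved this with an exponent depending on $t$. Chen, Yu, and Zang [5] then obtained the bound $2^{-t(t-1)}n^{\log_{1729}2}$, confirming a conjecture of Seymour and Thomas that one exponent works for all $t$. For 4-connected graphs they predicted much more.

**Conjecture 1.1** ([5]). *For every $t$ there is $c_t>0$ such that every 4-connected $n$-vertex graph with no $K_{3,t}$ minor has circumference at least $c_tn$.*

Lo [11] proved the case $t=4$, where the graphs are Hamiltonian. For graphs on a fixed surface, Böhme, Mohar, and Thomassen [2] obtained a linear bound in the 4-connected case and the exponent $\log_32$ in the 3-connected case. However, 4-connected graphs with no $K_{3,t}$ minor can have unbounded genus. We prove the conjecture, and we determine the exponent for 3-connected graphs.

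**Theorem 1.2.** *Conjecture 1.1 holds for every $t$.*

**Theorem 1.3.** *Every 3-connected $n$-vertex graph with no $K_{3,t}$ minor has circumference at least $10^{-5t}n^{\log_32}$.*

Thus a minor-closed class either has arbitrarily large 3-connected members of circumference six, or satisfies the planar bound up to a constant factor.

For an infinite minor-closed class $\mathcal G$, let $d_k(\mathcal G)$ be the upper limit of $e(G)/v(G)$, as $v(G)\to\infty$, over its members of circumference less than $k$.

**Theorem 1.4.** *Suppose that $K_{3,t}\notin\mathcal G$, and let $d$ be a rational number with $d_k(\mathcal G)<d$ for all $k$. Then there is $D>0$ such that $d_k(\mathcal G)\le d-D/k^{\log_23}$ for all $k\ge3$.*

The limiting density of $\mathcal G$ is rational [9]. So either graphs of bounded circumference attain it, or Theorem 1.4 applies to it. For planar graphs the bound is tight up to the value of $D$ [7, 18].

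To prove Theorem 1.2, we take a minimal minor-closed class of rooted graphs in which it fails, and show that the class is closed under operations that build $K_{3,t}$. The analysis of adjacent and twisted paths in this step follows ideas from [1, 10]. For Theorem 1.3 we use induction on the size of a $K_{3,t}$ minor, as in [5]. The difficulty is to lose nothing in the steps where this size does not drop. Section 2 collects our tools, and Sections 3, 4, and 5 prove the three theorems in turn.

Graphs are finite and simple, and $\alpha=\log_32$. We write $N(Y)$ for the set of vertices outside $Y$ with a neighbor in $Y$, and recall that $|N(Y)|$ is submodular. We write $Y+v$ for $Y\cup\{v\}$. For a path $P$, the subpath from $x$ to $y$ is $P[x,y]$, a round bracket omits an end, and $P^\circ$ is the interior of $P$. A *$j$-fan* from $v$ to a set $X\not\ni v$ consists of $j$ paths from $v$, called *legs*, that are disjoint except at $v$ and meet $X$ exactly in their last vertices, called *ends*.

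## 2. Rooted graphs

A *$k$-rooted graph* has a list $Z=(r_1,\dots,r_k)$ of distinct vertices. In a minor of a rooted graph, the branch set of the $i$th root must contain $r_i$. A nonempty set with no root is *inner*. A vertex is *linked* if it has a $k$-fan to $Z$. A *root path* joins two distinct roots and contains no other root.

**Theorem 2.1** (Perfect [13]). *The end sets of the fans from $v$ to $X$ are the independent sets of a matroid.*

In particular, if $v$ has a $k$-fan to $X$, then any smaller fan from $v$ to $X$ can be *augmented* to a $k$-fan that keeps its ends.

**Theorem 2.2** (Robertson and Seymour [15]). *Graphs with vertex labels from a finite set are well-quasi-ordered by minors, where the branch set of each vertex must contain a vertex with the same label.*

Hence $k$-rooted graphs are well-quasi-ordered. This remains true if a bounded list of vertices is *pinned*, meaning that the branch set of the $i$th pinned vertex must consist of the $i$th pinned vertex alone. To see this, delete the pinned vertices and label every other vertex by its pinned neighbors.

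Let $k\ge3$. If a connected inner set has at most two neighbors, we may delete it and, if it has two, join them by an edge. Linked vertices stay linked, and paths lift to the original graph. Repeating this gives a *reduced* graph, in which every inner set has at least three neighbors.

A rooted graph is *flat* if it can be drawn in a disc with its roots on the boundary in order. *Twin fans* are two 3-fans that have the same ends and are otherwise disjoint. A *tripod* in a 3-rooted graph consists of twin fans and three disjoint, possibly trivial, paths from their ends to $Z$ that meet the fans nowhere else.

**Theorem 2.3** (Robertson and Seymour [14]). *A reduced 3-rooted graph is flat or contains a tripod.*

The next argument is standard; compare [16].

**Lemma 2.4.** *A 3-rooted graph with a tripod has an inner set $Y$ with $|N(Y)|=3$ and twin fans from two vertices of $Y$ to $N(Y)$.*

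*Proof.* Choose a tripod whose three paths have minimum total length. Let $F_1,F_2$ be its fans and $X=\{x_1,x_2,x_3\}$ their ends. Let $Y$ be the union of the components of $G-X$ that meet $F_1\cup F_2$. It suffices to show that $Y$ avoids the three paths.

Otherwise, by symmetry, a path internally disjoint from the tripod joins $F_1-X$ to a vertex $x'\ne x_1$ of the path from $x_1$ to $Z$. Its union with $F_1$ contains a fan to $x',x_2,x_3$. Prolonging $F_2$ from $x_1$ to $x'$ gives a tripod with shorter paths. ∎

A *cross* in a 4-rooted graph is a pair of disjoint paths, from $r_1$ to $r_3$ and from $r_2$ to $r_4$.

**Theorem 2.5** (Seymour [17], Thomassen [20]). *A reduced 4-rooted graph $G$ with no cross is flat, unless it has an inner set $Y$ with $|N(Y)|=3$ such that $G[Y\cup N(Y)]$, rooted at $N(Y)$, is not flat.*

In the usual statement, some inner sets with three neighbors are replaced by facial triangles. We obtain this form by drawing them back into those faces.

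**Theorem 2.6** (Thomassen [21]). *Let $B$ be a 2-connected plane graph with outer cycle $C$, let $x,y\in V(C)$ be distinct, and let $e\in E(C)$. There is an $x$–$y$ path $P$ through $e$ such that each component of $B-P$ has at most three neighbors on $P$, and at most two if it meets $C$.*

A *circuit graph* $(B,C)$ is a 2-connected plane graph $B$ with outer cycle $C$ such that, after deleting any 2-cut, every component meets $C$.

**Theorem 2.7** (Chen and Yu [4]). *Let $(B,C)$ be a circuit graph with nonnegative vertex weights $w$. Every edge of $C$ lies on a cycle $T$ with $\sum_{v\in T}w(v)^\alpha\ge\big(\sum_{v\in B}w(v)\big)^\alpha$.*

Consider a flat reduced 3-rooted graph with total weight $1$ on its non-roots. Adding the triangle on the roots makes it 3-connected, and deleting a root then leaves a circuit graph. So any two roots are joined by a root path $P$ with $\sum_{v\in P}w(v)^\alpha\ge1$.

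## 3. Finding a cycle of linear length

We begin with graphs that have no cross. The second half of the proof adapts an argument of Thomas and Yu [19].

**Lemma 3.1.** *If a 4-rooted graph $G$ has a linked vertex and no cross, then some root path from $r_1$ to $r_2$ contains every linked vertex.*

*Proof.* We use induction on $v(G)$, so we may assume that $G$ is reduced. If $G$ is not flat, then Theorems 2.5 and 2.3 and Lemma 2.4 give an inner set $Y$ with twin fans to its three neighbors. Replace $Y$ by a triangle on $N(Y)$. Linked vertices stay linked, and any two edges of the triangle can be routed through the twin fans. So paths and crosses lift, and induction applies.

Now let $G$ be flat. Let $B$ be the block of $G-r_3-r_4+r_1r_2$ containing the edge $r_1r_2$, drawn with this edge on its outer cycle $C$. Then $B$ contains every linked vertex. For $i=3,4$, let $U_i\subseteq V(C)$ consist of the vertices of $B$ joined to $r_i$ by a path with interior outside $B\cup Z$.

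Traverse $C-r_1r_2$ from $r_2$ to $r_1$. No vertex of $U_4$ strictly precedes a vertex of $U_3$, since that would give a cross. So some vertex $z$ has $U_3$ weakly before it and $U_4$ weakly after it. Apply Theorem 2.6 to $r_1,r_2$ and an edge of $C-r_1r_2$ at $z$, obtaining $P$.

A component of $B-P$ that avoids $C$ is separated from $Z$ by at most three vertices. A component that meets $C$ has two neighbors on $P$, so it meets $C$ in one arc avoiding $z$. These two neighbors and one of $r_3,r_4$ separate it from $Z$. Hence no linked vertex lies outside $P$. ∎

For a 4-rooted graph $G$, let $\rho(G)$ be the least $\rho\ge1$ such that, for every nonempty set $M$ of linked vertices, some root path contains at least $|M|/\rho$ vertices of $M$.

**Theorem 3.2.** *For each $t$, the function $\rho$ is bounded on the 4-rooted graphs with no $K_{3,t}$ minor.*

This implies Theorem 1.2. Root a 4-connected graph at a vertex and three of its neighbors. All other vertices are linked, and a root path through any of them extends to a cycle.

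*Proof of Theorem 3.2.* Suppose not. By Theorem 2.2, there is no infinite strictly decreasing sequence of minor-closed classes. So there is a minimal minor-closed class $\mathcal F$ of 4-rooted graphs with no $K_{3,t}$ minor on which $\rho$ is unbounded. Call a sequence in $\mathcal F$ *bad* if $\rho$ tends to infinity along it. By minimality,

$$\text{each member of }\mathcal F\text{ is a minor of all but finitely many terms of each bad sequence.}\tag{1}$$

Define a graph $\Gamma$ on $\{1,2,3,4\}$ by putting $ij\in\Gamma$ if $\mathcal F$ is closed under adding the edge $r_ir_j$. Call $i$ *free* if $\mathcal F$ is closed under attaching a pendant vertex to $r_i$ and making it the new $i$th root. Then

$$\text{no free index has degree three in }\Gamma,\tag{2}$$

since otherwise alternating these operations would produce $K_{3,t}$.

A *collar* is a 4-rooted graph $A$ with a second list $q_1,\dots,q_4$ of vertices, such that there are disjoint, possibly trivial, paths $Q_i$ from $r_i$ to $q_i$. Obtain $A\circ F$ by identifying each $q_i$ with the $i$th root of $F$, keeping the roots of $A$. The collar is *absorbed* if $A\circ F\in\mathcal F$ for all $F\in\mathcal F$.

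**3.2.1.** *For an absorbed collar, and any choice of the paths $Q_i$, the following hold.*

(a) *If $Q_i$ is nontrivial, then $i$ is free.*

(b) *If a path joins $Q_i$ to $Q_j$ and avoids the other two paths, then $ij\in\Gamma$.*

(c) *No component of $A-\bigcup Q_i$ is adjacent to three of the paths.*

*Proof.* For (a) and (b), contract along the paths in $A\circ F$. If (c) failed, $\mathcal F$ would be closed under adding a vertex adjacent to three fixed roots, which produces $K_{3,t}$. ∎

The main step turns almost all of some term of a bad sequence into an absorbed collar.

**3.2.2.** *In each term of a bad sequence, pin the roots and at most three other vertices. There are a term $H$, an absorbed collar $A$, and a partition $V(H)=O\cup W\cup\{h_1,\dots,h_4\}$, where the $h_i$ need not be distinct, with the following properties.*

(i) *$W$ contains no root, and $|N_H(W)|\le3$.*

(ii) *$V(A)=O\cup\{q_1,\dots,q_4\}$. The map that fixes $O$ and sends $q_i$ to $h_i$ takes the edges of $A$ meeting $O$ onto the edges of $H$ meeting $O$.*

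(iii) *Each pinned vertex outside $W$ has a unique preimage, with which we identify it. Edges of $H$ between such vertices are edges of $A$, and $A$ and $H$ have the same roots.*

*Proof.* Passing to a subsequence, we may assume that the first term $H$ is a pinned minor of every term $G$. Let $S\subseteq G$ be a model of $H$, consisting of minimal trees $X_h$ for $h\in V(H)$ and one connecting edge for each edge of $H$. A *node* is an end of a connecting edge, or a vertex whose degree in its tree is not two. The number of nodes is bounded in terms of $H$.

A *gate* consists of a set $Y\supseteq V(G)\setminus V(S)$ with no root, and subtrees $T_1,\dots,T_k$ of the trees $X_h$, where $k\le4$ and all these sets are disjoint. Write
$$O=\{h:X_h\text{ avoids }Y\cup T_1\cup\dots\cup T_k\},\qquad W=\{h:X_h\subseteq Y\}.$$
We require that

- $X_h\subseteq Y\cup T_1\cup\dots\cup T_k$ whenever $h\notin O$;
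- no edge of $S$ joins $Y$ to a tree $X_h$ with $h\in O$;
- $|N_H(W)|\le3$.

The third condition follows from the others when $k\le3$. The gate *serves* $y\in Y$ if $y$ has a fan to $V(G)\setminus Y$ with one end in each $T_i$. Obtain $A$ from $S-Y$ by contracting each $T_i$ to $q_i$, and each $X_h$ with $h\in O$ to $h$.

Let $y$ be a linked vertex of $G$ that is not a node. Some gate serves $y$. Indeed, put $Y=(V(G)\setminus V(S))+y$, and take $k=0$ if $y\notin S$, or the two components of $X_h-y$ if $y\in X_h$. Choose a gate serving $y$ with $Y$ maximal, and then $k$ maximum.

First, $A$ has $k$ disjoint paths from $\{q_1,\dots,q_k\}$ to $Z$. Otherwise Menger's theorem gives a separator $C$ of size $j<k$ and $j$ disjoint such paths. Add to $Y$ the trees represented by vertices reachable in $A-C$ from some $q_i\notin C$. Take the trees represented by $C$ as the new $T_i$. This is a gate, and it serves $y$ because $j$ legs can be prolonged along the paths to $C$. This contradicts maximality.

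Second, $k=4$. Otherwise augment the fan by one leg. If the new end lies in $X_h$ with $h\in O$, put $T_{k+1}=X_h$. If it lies in $T_i$, split $T_i$ at an edge between its two ends. In both cases $k$ increases.

So, after renumbering the $T_i$, the graph $A$ is a collar. Each $T_i$ contains a node, because $q_i$ is a root or has a neighbor in $O$. A leaf of $T_i$ that is not a node could be moved into $Y$, so all its leaves are nodes. Hence the number of gates that arise as $y$ varies is bounded in terms of $H$.

For each such gate, obtain a rooted graph $G'$ from $G[Y\cup\bigcup T_i]$ by contracting each $T_i$ to a root. The vertices served are linked in $G'$, and root paths of $G'$ extend along the $Q_i$ to root paths of $G$. Thus $\rho(G)\le c(H)\max\rho(G')$ for some constant $c(H)$. Also, $G'$ is a minor of $A\circ G'$, which is a minor of $G$.

There are finitely many possibilities for $A,O,W,h_1,\dots,h_4$. For one of them, the graphs $G'$ therefore contain a bad sequence with $A\circ G'\in\mathcal F$. By (1), $A$ is absorbed. Properties (i)–(iii) follow from the definition of a gate. ∎

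By (ii), a path of $H$ starting in $O$ lifts to $A$, up to and including its first vertex outside $O$. By (i), $W$ has no linked vertex. So every linked vertex of $H$ other than the $h_i$ lies in $O$ and has a 4-fan in $A$ to $Z\cup\{q_1,\dots,q_4\}$.

**3.2.3.** *After renumbering the roots, $1$ is free, $12\in\Gamma$, and $\Gamma$ is invariant under exchanging $1$ and $2$.*

*Proof.* Apply 3.2.2 to a bad sequence whose terms all have $\rho>22$. Let $v\in O$ be linked in $H$. By 3.2.1(c), $v$ lies in the interior of some $Q_i$, or has a 2-fan to some $Q_i$ avoiding the other paths. In both cases it has a 2-fan to $\{r_i,q_i\}$ avoiding the other paths. Augment this to a 4-fan to the union of $\{r_i,q_i\}$ and the other paths. If both new ends lie on one path $Q_j$, prolong them to $r_j,q_j$. So $v$ is linked in one of the following 18 rooted graphs, where $\{i,j,k,l\}=\{1,2,3,4\}$:

- $A-Q_l$ with $Q_j$ and $Q_k$ contracted, rooted at $(r_i,Q_j,q_i,Q_k)$, where $j<k$;
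- $A-Q_k-Q_l$, rooted at $(r_i,r_j,q_j,q_i)$, where $i<j$.

Keep only those that arise from some $v$. In each, delete the edges between roots, and the components of the non-root part that have no linked vertex.

A graph of the first kind has no cross. Otherwise one path of the cross could replace $Q_i$. The interior of the other would then lie in a component adjacent to $Q_j$, $Q_k$, and the new $Q_i$, contrary to 3.2.1(c).

Suppose that no graph of the second kind has a cross either. Lemma 3.1 gives a path in each graph, which in the first kind we prolong along $Q_j$ to $r_j$. Each path contains at most one of $q_1,\dots,q_4$, so it maps to a root path of $H$. With at most four more root paths for the $h_i$, these cover all linked vertices of $H$. Then $\rho(H)\le22$, a contradiction.

So a graph of the second kind has a cross, say with $(i,j)=(1,2)$. Then $1$ is free and $12\in\Gamma$ by 3.2.1. Contracting the cross and $Q_3,Q_4$ in $A\circ F$ shows that $\mathcal F$ is closed under exchanging the first two roots. ∎

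By (2), we may now assume that $14,24\notin\Gamma$. Call a rooted graph *prime* if $\{r_1,r_2\}$ and $\{r_3,r_4\}$ are the only sets of at most two vertices that meet every path between these two pairs.

**3.2.4.** *There is a bad sequence of prime graphs.*

*Proof.* Let $G\in\mathcal F$ have at least two linked vertices. No single vertex separates $\{r_1,r_2\}$ from $\{r_3,r_4\}$, so two disjoint paths $P,P'$ join these pairs. Take a maximal chain of separations of order two between the pairs, with separators $X_0=\{r_1,r_2\},\dots,X_s=\{r_3,r_4\}$. Let $G_i$ be the part between $X_{i-1}$ and $X_i$.

Let $M$ be a set of linked vertices. The separators lie on $P\cup P'$. Call $G_i$ *active* if it contains a vertex of $M$ outside the separators. An active part, rooted at $X_{i-1}\cup X_i$, is a prime minor of $G$ in which these vertices are linked.

Consider a root path of an active part that passes through a linked vertex and has both ends in the same separator. A leg of that vertex leads to the other separator. Using this leg from its last intersection with the path, we get a root path from $X_{i-1}$ to $X_i$ that keeps at least half of the path's vertices in $M$.

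Now use such paths in alternate active parts, choosing the better parity. They can be joined using $P,P'$ and the skipped active parts, since a linked vertex connects any two roots of its part. Thus $\rho(G)\le2+4\max\rho(G_i)$, with the maximum over the parts that contain a linked vertex of $G$ outside the separators. ∎

**3.2.5.** *$13,23\in\Gamma$.*

*Proof.* Suppose not, so that $\Gamma\subseteq\{12,34\}$. Apply 3.2.2 to a bad sequence of prime graphs, each with a linked vertex. No path of $A$ joins $Q_1\cup Q_2$ to $Q_3\cup Q_4$. Lifting paths shows that $\{h_1,h_2\}$ and $\{h_3,h_4\}$ each separate $\{r_1,r_2\}$ from $\{r_3,r_4\}$ in $H$. Since $H$ is prime, all $h_i$ are roots, and so $q_i=r_i$ for all $i$. But then the fan of a linked vertex lifts to $A$ and connects all four roots, a contradiction. ∎

It remains to exploit the fourth root. Take a bad sequence of prime graphs $G$. By primality, $r_4$ has a 2-fan to $\{r_1,r_2\}$ in $G-r_3$. Delete the edge $r_3r_4$, if present, and all components of $G-r_3-r_4$ that contain neither $r_1$ nor $r_2$. This preserves the fan and $\rho(G)$. We define a set $L$ of neighbors of $r_4$ as follows.

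- Suppose that some connected set $R$ with $R\cap Z=\{r_4\}$ has at most two neighbors. Choose $R$ maximal, contract it into $r_4$, and let $L=N(R)$. This set has one vertex on each leg of the 2-fan. Linked vertices outside $L$ stay linked, since only their leg to $r_4$ can enter $R$. So $\rho$ drops by at most two.
- Otherwise, $r_4$ has a 3-fan to the other roots. Let $L$ consist of its three neighbors on this fan.

The sequence remains bad. By (1), and since $14,24\notin\Gamma$, only finitely many terms have an edge $r_1r_4$ or $r_2r_4$. Discard these, so that $L$ has no root. Each vertex of $L$ has a path to $\{r_1,r_2\}$ in $G-r_3-r_4$. Moreover, no inner set containing $L$ has at most three neighbors. Indeed, one of those neighbors would be $r_4$, and this would contradict the maximality of $R$ or the existence of the 3-fan.

Pin $L$ and apply 3.2.2. Let $K$ be the component of $A-Q_1-Q_2-Q_3$ containing $Q_4$. It has no neighbor in $Q_1\cup Q_2$. If it has a neighbor in $Q_3$, then $3$ has degree three in $\Gamma$, and $Q_3$ is trivial by (2). Hence $N_A(K)\subseteq\{r_3\}$, so every path of $H-r_3$ from $K\cap O$ to $\{r_1,r_2\}$ contains $h_4$.

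Since $r_4$ has a 2-fan to $\{r_1,r_2\}$ in $H-r_3$, it follows that $r_4\notin O$. So $q_4=h_4=r_4$. By (i), some $u\in L$ lies outside $W$, and by (iii) it lies in $K\cap O$. But $u$ has a path to $\{r_1,r_2\}$ in $H-r_3-r_4$, a contradiction. ∎

## 4. Finding the optimal exponent

In this section graphs have three roots $a,b,c$. Let $\tau(G)$ be the largest $s$ such that $G$ has a $K_{3,s}$ minor in which the branch sets of the first side contain $a,b,c$, respectively. A *marking* is a nonempty independent set $M$ of linked vertices of degree three, called *marks*. Let $\ell(G,M)$ be the largest $\ell$ such that every two roots are joined by a root path with at least $\ell$ marks.

**Theorem 4.1.** *If $\tau(G)\le t$ and $M$ is a marking, then $\ell(G,M)\ge(|M|/10^{7t})^\alpha$.*

*Proof.* Choose a counterexample with $t$ minimum, then with the fewest vertices, and then with the fewest edges. No two roots are adjacent. Put $\eta=10^{-7}$ and $\mu(U)=|M\cap U|/|M|$, the *mass* of $U$. Since $t\ge1$ and $\ell(G,M)\ge1$, a single vertex has mass less than $\eta$. The *score* of a path is its number of marks divided by $(|M|/10^{7t})^\alpha$. We reach a contradiction whenever every two roots are joined by a root path of score at least $1$.

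We first record four facts.

For disjoint sets $U,T_1,T_2,T_3$ with each $T_i$ connected, the *piece* $(U;T_1,T_2,T_3)$ is obtained from $G[U\cup\bigcup T_i]$ by contracting each $T_i$ to a root. Its *mass* is that of the marks in $U$ that are linked in it. It is *admissible* if $U\ne V(G)\setminus Z$ and the $T_i$ extend to disjoint connected sets outside $U$, each containing a root. Minimality gives the following.

**(F1)** In an admissible piece of mass $x>0$, any two $T_i$ are joined through $U$ by a path of score at least $x^\alpha$.

A *claw* $(D;A,B,C)$ consists of disjoint connected sets such that each of $A,B,C$ contains a root and is adjacent to $D$. A vertex outside these sets is *parallel* to the claw if it has a fan to $A\cup B\cup C$ in $G-D$ with one end in each set. Deleting $D$ and contracting $A,B,C$ leaves a graph with $\tau\le t-1$, whose root paths extend to root paths of $G$. So at most $10^{7(t-1)}\ell(G,M)^{1/\alpha}$ marks are parallel to the claw, which gives:

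**(F2)** The marks parallel to a given claw have mass less than $\eta$.

A *chain* consists of disjoint sets $T,T_0,U_1,T_1,\dots,U_s,T_s$, where $s\ge2$, the sets $T,T_i$ are connected, each of $T,T_0,T_s$ contains a root, and $T_{i-1}$ is joined to $T_i$ by a path with interior in $U_i$.

**(F3)** If $x_i$ is the mass of $(U_i;T_{i-1},T_i,T)$ in a chain, then $\sum x_i^\alpha<1$.

Indeed, concatenate the paths from (F1). To reach the root in $T$, leave the last piece of positive mass through $T$.

**(F4)** If $x_i\ge0$, $\sum x_i^\alpha<1$, and $\sum x_i\ge1-\gamma$, then $\max x_i>1-3\gamma$.

Indeed, $x=\max x_i$ satisfies $x^{1/3}\ge x^{1-\alpha}>1-\gamma$.

Call an inner set *closed* if none of its neighbors is a mark. Every closed set has at least three neighbors, since otherwise the reduction in Section 2 gives a smaller counterexample. A *pocket* is a closed set, other than $V(G)\setminus Z$, with exactly three neighbors. Each mark by itself is a pocket.

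**4.1.1.** *Every pocket has mass less than $35/36$. So does every inner set $Y$ with $|N(Y)|\le3$ for which some vertex $d\notin Y\cup Z$ has two neighbors outside $Y$.*

*Proof.* Let $Y$ be a pocket of mass $1-\delta$, where $\delta\le1/36$. The fan of a mark in $Y$ gives disjoint paths $P_i$, outside $Y$, from the roots $r_i$ to the vertices $q_i$ of $N(Y)$. By (F1), $\delta>0$. By (F2), no component of $G-Y-\bigcup P_i$ is adjacent to all three paths.

Each mark outside $Y$ therefore has a 2-fan to the ends of some $P_i$ that avoids $Y$ and the other two paths. Augmenting it gives a third end on some $P_j$. So for some ordering $i,j,k$, the piece $(U;r_i,q_i,P_j)$ has mass at least $\delta/6$, where $U=V(G)\setminus(Y\cup P_j\cup P_k\cup\{r_i,q_i\})$. The chain $P_j,\{r_i\},U,\{q_i\},Y,P_k$ contradicts (F3), because
$$(\delta/6)^\alpha+(1-\delta)^\alpha\ge(\delta/6)^{2/3}+1-\delta\ge1.$$

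For the second statement, assume that $Y$ contains a mark, and treat each mark $z\in N(Y)$ in turn. If $z$ has at least two neighbors in $Y$, add it to $Y$. Otherwise remove its unique neighbor from $Y$. Each step keeps all marks of $Y$, preserves $|N(Y)|\le3$, and reduces the number of marks in $N(Y)$. Since $M$ is independent, $d$ is never added. The result is a pocket. ∎

**4.1.2.** *The maximal pockets are disjoint, and $|N(Y)\cap Y'|\le1$ for any two of them.*

*Proof.* Each component of $G-Z$ is closed, and so is adjacent to all three roots. If there were two components, two claws would account for all marks. So $G-Z$ is connected, and each pocket is adjacent to at most two roots.

Suppose that two pockets $Y,Y'$ cover $G-Z$. We may assume that $N(Y)=\{a,c,z\}$ and $a\notin N(Y')$. Then $U=V(G)\setminus(Z\cup Y+z)$ has neighbors only in $\{z,b,c\}$. The chain $\{c\},\{a\},Y,\{z\},U,\{b\}$ has total mass $1$, contrary to (F3).

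Hence distinct maximal pockets satisfy $|N(Y\cup Y')|\ge4$. By submodularity they are disjoint. If they are adjacent, then counting $N(Y\cup Y')$ gives $|N(Y)\cap Y'|=|N(Y')\cap Y|=1$. ∎

To *advance* a root $r$ to a cut vertex $r^*$ that separates it from the other roots, delete the component of $G-r^*$ containing $r$ and make $r^*$ a root. No mark is deleted.

**4.1.3.** *After advancing some roots, there are non-roots $d_1,d_2$ joined by internally disjoint paths $\Theta_a,\Theta_b,\Theta_c$ through $a,b,c$, respectively.*

*Proof.* Obtain $H$ by identifying each maximal pocket $Y$ to a vertex of weight $\mu(Y)$. These vertices have degree three, and adjacent pockets are joined by a single edge of $G$.

Each vertex of positive weight is linked in $H$. To see this, take three disjoint paths from $N(Y)$ to $Z$ outside $Y$. If two of them met another maximal pocket $Y'$, then $Y'$ would have four neighbors: two exits, and two entrances, one of which may lie in $Y$.

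If the reduction of $H$ were flat, Theorem 2.7 would join any two roots by a root path with $\sum\mu(Y)^\alpha\ge1$. Applying (F1) in its pockets would give score at least $1$. So $H$ has a tripod. Take an inner set $Y_0$ and twin fans as in Lemma 2.4.

Let $U$ be the preimage of $Y_0$, together with the pockets represented in $N_H(Y_0)$. Each of the latter has two neighbors on the twin fans, so $U$ is closed and has at most three neighbors. It lies in no maximal pocket, and hence $U=V(G)\setminus Z$. Thus the ends of the twin fans correspond to the three roots: each is a root $r$, or a pocket $Y$ containing all neighbors of $r$.

In the second case write $N(Y)=\{r,p,q\}$. Let $r^*$ be the last vertex common to all paths from $r$ to $\{p,q\}$, and advance $r$ to $r^*$ if they differ. By Menger's theorem, $r^*$ has a 2-fan to $\{p,q\}$. Lifting the twin fans to $G$ now gives the three paths. ∎

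From now on we work in the advanced graph, which we still call $G$. Its root paths, claws, and chains extend to the original graph, so (F1)–(F3) and the second part of 4.1.1 still apply. Every mark that is not a root is linked.

A *wedge* $(\Lambda,B,C)$ at $a$ consists of a path $\Lambda$ with $a\in\Lambda^\circ$ and ends $d_1,d_2$, and disjoint connected sets $B\ni b$ and $C\ni c$ outside $\Lambda$, each adjacent to both ends. Wedges at $b$ and $c$ are defined symmetrically. The *body* $W$ is the union of $\Lambda$ and the components of $G-\Lambda$ that avoid $B\cup C$. The *defect* is $1-\mu(W)$. The wedge is *full* if $W\cup B\cup C=V(G)$. Enlarging $B$ and $C$ makes any wedge full without changing its body.

A wedge has four claws, namely
$$(d_j;\Lambda[a,d_j),B+d_i,C)\quad\text{and}\quad(d_j;\Lambda[a,d_j),B,C+d_i),\qquad\{i,j\}=\{1,2\}.$$
A vertex is parallel to one of them if it has either

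- **(W1)** a 3-fan to $\Lambda\cup B\cup C$ with one end in $B\cup C$ and two ends on $\Lambda$, not both in $\{d_1,d_2\}$; or
- **(W2)** a 3-fan to $\Lambda[a,d_j]\cup B\cup C+d_i$ with ends $a$, $d_i$, and a vertex of $B\cup C$.

For (W1), if both ends lie on $\Lambda[a,d_i]$, prolong them to $a$ and $d_i$. Otherwise one lies on some $\Lambda(a,d_j)$, and we prolong the other to $d_i$.

The *central piece* of the wedge is $(W\setminus\{a,d_1,d_2\};a,d_1,d_2)$. It is admissible.

**4.1.4.** *The central piece has mass at least $\mu(W)-7\eta$.*

*Proof.* Make the wedge full. A mark of $W\setminus\{a,d_1,d_2\}$ lies on $\Lambda$ or has a 3-fan to $\Lambda$. So for some $i$ it has a 2-fan to $\{a,d_i\}$ in $W-\Lambda(a,d_j]$. Augment this to a 3-fan to $\Lambda[a,d_j]\cup B\cup C+d_i$. Either (W2) holds, or the third leg can be prolonged to $d_j$. We have discarded three vertices and the marks parallel to four claws. ∎

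Suppose that the wedge is full and that $e\in\Lambda^\circ-a$ has a neighbor in $B\cup C$. By symmetry, say $e\in\Lambda(a,d_1)$ has a neighbor in $B$. Put $J=\Lambda(e,d_1]$ and $\Lambda'=\Lambda[e,d_2]$. Then $(\Lambda',B,C\cup J)$ is a wedge with a smaller body $W'$. The set $L=W\setminus W'$ consists of $J$ and the components of $W-\Lambda$ adjacent to $J$. We will use the piece and the claw
$$X=(L-d_1;e,d_1,d_2),\qquad\mathcal K=(d_2;\Lambda'^\circ,B+e,C+d_1).$$

**4.1.5.** *If the original wedge has defect $\delta$, then $X$ or the central piece of the new wedge has mass greater than $1-3\delta-51\eta$.*

*Proof.* Let $v\in L-d_1$ be a mark. If $v\notin J$, take a 3-fan from $v$ to $\Lambda$ with an end in $J$. If exactly one end lies in $J$, then either (W1) holds for the new wedge, or the other ends are $e,d_2$ and $v$ is linked in $X$.

In all other cases, $v$ has a 2-fan to $\{e,d_1\}$ in $L+e$. Augment it to a 3-fan to $\Lambda'\cup B\cup C+d_1$. If the third end is $d_2$, then $v$ is linked in $X$. If it is in $\Lambda'^\circ$, then $v$ is parallel to $\mathcal K$. If it is in $B\cup C$, prolonging the leg from $e$ to $a$ gives (W2) for the original wedge.

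So $X$ has mass at least $\mu(L)-10\eta$. By 4.1.4, the two pieces have total mass at least $1-\delta-17\eta$. They lie in a chain with $T=C+d_2$, $T_0=\{a\}$, $T_1=\{e\}$, and $T_2=B+d_1$. Now apply (F3) and (F4). ∎

We next show that the defect cannot grow gradually.

**4.1.6.** *No wedge has defect $\delta$ with $63\eta\le\delta\le1000\eta$.*

*Proof.* Take such a wedge, and make it full. Choose a minimal tree in $G[B\cup\{d_1,d_2\}]$ that contains $b$ and has $d_1,d_2$ as leaves, and let $B_0$ be its set of vertices in $B$. Define $C_0$ similarly. Consider a mark $v\in(B\cup C)\setminus\{b,c\}$.

If $v\notin B_0\cup C_0$, take a 3-fan to $\Lambda\cup B_0\cup C_0$ with an end in $B_0\cup C_0$. Suppose that neither tree contains two ends. Then (W1) holds for $(\Lambda,B_0,C_0)$, or $v$ is parallel to $(d_1;\Lambda^\circ,B_0,C_0)$. Discard these marks.

Any remaining $v$ lies on one of the trees, or has two legs ending on one tree, not both in $\{d_1,d_2\}$. Following that tree, we get a 2-fan to its root and some $d_i$, otherwise avoiding $\Lambda$ and the other tree. There are four choices of these two ends. For the choice $c,d_2$, augment to a 3-fan to $\Lambda\cup B_0+c$. The third end lies in $B_0+d_1$ or in $\Lambda^\circ$.

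By symmetry, then, one of the admissible pieces
$$(U;c,d_2,B_0+d_1),\qquad(U;c,d_2,\Lambda^\circ),\qquad\text{where }U=(B\cup C)\setminus(B_0+c),$$
has mass at least $(\delta-7\eta)/8\ge\delta/9$. Call it $F$. We will join every two roots by a root path that uses (F1) both in $F$ and in a piece of mass at least $1-4\delta$ inside $W$. This is a contradiction, since $(\delta/9)^{2/3}\ge4\delta$.

In the first case, $F$ and the central piece lie in a chain with $T=B_0+d_1$, which gives these paths. In the second case, we can go from $c$ through $F$ to $d_2$, and then through the central piece to $a$, or to $d_1$ and on to $b$. It remains to join $a$ to $b$. Take the path $P$ of $F$ from some $e\in\Lambda^\circ$ to $d_2$ given by (F1). If $e=a$, follow $P$, the central piece from $d_2$ to $d_1$, and $B_0$. Otherwise apply 4.1.5 at $e$.

- If the new central piece is the large one, cross it from $a$ to $e$, then follow $P$ and $B_0$.
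- If $X$ is the large one, follow $\Lambda[a,e]$ and $P$, cross $X$ from $d_2$ to $d_1$, and follow $B_0$. ∎

We need one more property of wedges that are not full. Call a vertex *doubly attached* if it has a 3-fan to $\Lambda\cup B\cup C$ with one end in $\Lambda^\circ$ and two in $B\cup C$.

**4.1.7.** *Let $U$ be a union of components of $G-\Lambda-B-C$, each adjacent to both $\Lambda^\circ$ and $B\cup C$. Apart from doubly attached marks and a set of mass at most $6\eta$, either $U$ has no marks, or they all lie in one connected set $Y\subseteq U$ with $N(Y)=\{z,d_1,d_2\}$, where $z\in U$ is joined to $a$ by a path in $(U\setminus Y)+a$.*

*Proof.* In $G[U\cup\Lambda^\circ\cup B\cup C]$, identify $\Lambda^\circ$ to one vertex and $B\cup C$ to another, and join these by an edge. Let $U_0$ consist of the vertices of $U$ in the block containing this edge. A mark in $U_0$ has a 2-fan with ends in $\Lambda^\circ$ and $B\cup C$. Augmenting it shows that the mark is doubly attached or satisfies (W1).

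Every component of $U$ meets $U_0$. So a component $Y$ of $U\setminus U_0$ with a mark has $N(Y)=\{z,d_1,d_2\}$ for some $z\in U_0$. The marks in all other such components are parallel to $(Y;\Lambda^\circ\cup U_0,B+d_1,C+d_2)$. If there are at least two such components, two claws account for all their marks.

Suppose that there is exactly one. Take a path $P$ through $z$, with interior in $U_0$, from some $f\in\Lambda^\circ$ to $B\cup C$. If $f=a$ we are done. Otherwise, say $f\in\Lambda(a,d_1)$ and $P$ ends in $B$. Then all marks of $Y$ are parallel to
$$\big(f;\ \Lambda(f,d_2],\ B\cup P^\circ,\ C\cup\Lambda(f,d_1]\big).\qquad∎$$

**4.1.8.** *Some wedge has defect at most $1000\eta$.*

*Proof.* Each path $\Theta_r$ from 4.1.3, with the interiors of the other two, forms a wedge at $r$. Consider the components of $G-\bigcup\Theta_r$. Those adjacent to no $\Theta_r^\circ$ have no marks, and we ignore them. Those adjacent to exactly one lie in the corresponding body. Assign each remaining component to one $r$ such that it is adjacent to $\Theta_r^\circ$, and apply 4.1.7 for each $r$.

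A mark that is doubly attached for one wedge satisfies (W1) for another, or is parallel to $(d_1;\Theta_a^\circ,\Theta_b^\circ,\Theta_c^\circ)$. These marks have mass at most $13\eta$.

Suppose that 4.1.7 gives a set $Y$ at $r$. Then $Y$ and its path to $r$ provide a claw to which all linked marks of the central piece at $r$ are parallel. In this case replace the central piece by the piece on $Y$ whose roots are that path, $d_1$, and $d_2$.

We now have three admissible pieces, meeting only in $d_1,d_2$, whose masses satisfy
$$x_a+x_b+x_c\ge1-13\eta-3(7+6+1)\eta=1-55\eta.$$
We can go from $a$ to $d_1$ in the first, to $d_2$ in the third, and to $b$ in the second. We skip the third if its mass is zero, and use $\Theta_a$ or $\Theta_b$ in place of another piece of mass zero. By symmetry among the roots, $x_a^\alpha+x_b^\alpha+x_c^\alpha<1$. By (F4), one piece has mass greater than $1-165\eta$. By 4.1.1 with $d=d_2$, it is a central piece. ∎

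We can now complete the proof. Choose a full wedge of defect at most $1000\eta$ with the smallest possible body $W$. Its defect is less than $63\eta$ by 4.1.6. Some $e\in\Lambda^\circ-a$ has a neighbor in $B\cup C$, since otherwise $W\setminus\{a,d_1,d_2\}$ contradicts 4.1.1. Say $e\in\Lambda(a,d_1)$, choose it closest to $d_1$, and use the notation of 4.1.5. By the choice of $W$, the piece $X$ has mass greater than $1-240\eta$. By the choice of $e$, we have $N(L-d_1)\subseteq\Lambda'+d_1$.

We use Tutte's rerouting argument [22]. Choose a path $Q$ from $e$ to $d_1$ in $L+e$ so that the component $O$ of $G[L\cup\Lambda'^\circ]-Q$ containing $\Lambda'^\circ$ is as large as possible. Let $e=z_0,\dots,z_s=d_1$ list, in order, the ends of $Q$ and its vertices adjacent to $O$. No chord of $Q$, and no component of $L-Q-O$, attaches to $Q$ strictly on both sides of some $z_i$, since rerouting would add $z_i$ to $O$. So $L\setminus(O\cup\{z_1,\dots,z_s\})$ splits into sets $Y_i\supseteq Q(z_{i-1},z_i)$ with
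$$N(Y_i)\subseteq\{z_{i-1},z_i,d_2\}.$$

The vertices $z_1,\dots,z_{s-1}$ are parallel to $\mathcal K$. A mark of $O$ that is linked in $X$ lies in a component of $L-Q$ adjacent to both $\Lambda'^\circ$ and $Q-e$. Apply 4.1.7 to these components and the wedge $(\Lambda',B,C\cup(Q-e))$. A doubly attached mark has two legs ending on $Q$, and prolonging them to $e$ and $d_1$ shows that it too is parallel to $\mathcal K$.

Thus the sets $Y_i$, together with the set $Y$ from 4.1.7 if there is one, have total mass at least $1-247\eta$. If there is more than one set, they lie in a chain in the order $Y,Y_1,\dots,Y_s$. Its set $T$ is $C+d_2$, and its last set is $B+d_1$. Its set $T_0$ is the path to $a$ from 4.1.7 if $Y$ exists, and is $\Lambda[a,e]$ otherwise. By (F3) and (F4), one of these sets has mass greater than $1-741\eta$. This contradicts 4.1.1 with $d=d_2$. ∎

**Corollary 4.2.** *If $G$ is a 3-connected $n$-vertex graph with roots $a,b,c$ and $\tau(G)<t$, then $G-c$ has an $a$–$b$ path with at least $10^{-5t}n^\alpha$ vertices.*

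*Proof.* This is trivial if $n<60$. Otherwise pass to a minimally 3-connected spanning subgraph. By a theorem of Halin [8], it has at least $2n/5$ vertices of degree three. A quarter of them form an independent set, so there is a marking of size at least $n/10-3\ge n/20$. Apply Theorem 4.1 with $t-1$, and note that $7\alpha<5$. ∎

Choosing $a$ and $b$ adjacent proves Theorem 1.3.

## 5. Related problems

We first deduce the Erdős–Gallai bound. Our use of repeated rooted graphs follows Eppstein [6].

*Proof of Theorem 1.4.* Write $d=p/q$ with $p,q$ positive integers. Call a set $U$ *sparse* if $|N(U)|\le2$ and fewer than $d|U|$ edges meet $U$. We prove the following, with $c_0$ independent of $k$.

(∗) *If $G\in\mathcal G$ has circumference less than $k$, and a set $X$ of at most three vertices meets every sparse set, then $v(G)\le c_0k^{1/\alpha}$.*

Given this, any larger graph has a sparse set. A minimal sparse set $U$ has at most $c_0k^{1/\alpha}$ vertices: apply (∗) to $G[U\cup N(U)]$, with $X$ consisting of $N(U)$ and one vertex of $U$. Deleting $U$ removes at most $d|U|-1/q$ edges. Repeating this proves the theorem with $D=1/(qc_0)$.

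To prove (∗), call a graph with at most two roots *dense* if it has $u\ge1$ non-roots and at least $du$ edges meet them. There is $T$ such that no member of $\mathcal G$ consists of $T$ dense graphs glued along common roots. Otherwise, by Theorem 2.2, one of the finitely many minor-minimal dense graphs could be repeated arbitrarily often, giving $d_j(\mathcal G)\ge d$ for some $j$. For the same reason, we may assume that no member consists of $T$ connected graphs $F$ with $e(F)\ge d(v(F)-1)>0$, glued in series at cut vertices.

It follows that $G$ has at most $T+3$ components, each with at most $T+3$ end blocks. On an unbranched path of the block tree, all but $T$ blocks $F$ satisfy $e(F)\le d(v(F)-1)-1/q$. The interior of the union of $p+1$ consecutive such blocks is sparse. So $G$ has boundedly many blocks. Add all cut vertices to $X$, and consider a 2-connected block $F$.

Choose an edge $ab$ of $F$. Let $Y_1,\dots,Y_m$ be the minimal nonempty subsets of $V(F)\setminus\{a,b\}$ with two neighbors in $F$. They are connected and, by submodularity, disjoint. Add a vertex $c$ adjacent to $a$, $b$, and one vertex $y_i$ of each $Y_i$. The resulting graph $F^+$ is 3-connected. By Corollary 4.2, it suffices to bound $\tau(F^+)$.

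Take branch sets $A\ni a$, $B\ni b$, $C\ni c$, and $D_1,\dots,D_\tau$. Each component of $C-c$ contains some $y_i$ and is adjacent to fewer than $t$ of the $D_j$. Using these components to enlarge the $D_j$, and renumbering, we obtain a model $A,B,D_1,\dots,D_s$ of $K_{2,s}$ in $F$ with $s\ge\tau/t$ and $y_i\in D_i$.

Contract each $Y_i$ in turn to $y_i$. This preserves 2-connectivity. It also preserves such a model, because $Y_i$ has two neighbors and no branch set other than $D_i$ can lie inside it. Extend the branch sets to a partition of the vertices, and take a 2-f
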